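\documentclass[aps,nofootinbib,preprint]{revtex4}
\usepackage{hyperref}
\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\begin{document}

\title{Hard scattering amplitudes of arbitrary fermion and boson states of the open superstring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the hard scattering limit of tree-level open superstring
amplitudes with an arbitrary physical state, of either sector and any mass
level, on every leg. Each level has eight fermion and eight boson states of
leading order. An explicit operator maps them to the massless multiplet, and
the leading four-point amplitude is the massless one times a universal factor.
This gives all leading linear relations within the R sector and between the R
and NS sectors. Spin polarization independence, found earlier for leading Regge
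trajectory fermions scattering into two tachyons, holds for all fermion states
in that process. It fails in the GSO projected theory, where there are exactly
two or three independent hard amplitudes. We also give a free field formula for
the subleading states, and extend the leading result to any number of legs.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

At high energy and fixed angle, string scattering amplitudes (SSA) are
controlled by a saddle point that does not depend on the external states
\cite{GM}. Gross conjectured that the hard SSA of different states therefore
obey linear relations which reduce them to a single amplitude
\cite{Gross,GrossManes}. For the open bosonic string these relations were
obtained in \cite{ChanLee,CHLTY} and are reviewed in \cite{review}. With
$\alpha'=\frac12$, the leading states of mass $M$ are created by
\begin{equation}
O_{m,q}=(\alpha_{-1}^{T})^{j}(\alpha_{-1}^{L})^{2m}(\alpha_{-2}^{L})^{q}.
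\label{O}
\end{equation}
Here $L$ is the longitudinal polarization, $T$ is the transverse polarization on
the scattering plane, and $j$ is fixed by the level. Their amplitudes have the
ratios
\begin{equation}
R_{m,q}=\left(-\frac1M\right)^{2m+q}\left(\frac12\right)^{m+q}(2m-1)!!.
\label{R}
\end{equation}

Less is known for the superstring. In the NS sector, the ratios for
polarizations on the scattering plane were found at all levels in \cite{susy},
and the remaining polarizations were completed at the first massive level in
\cite{LLY20}. In the R sector, Lai, Lee and Yang \cite{PFSSA} calculated the
polarized fermion SSA (PFSSA) of a leading Regge trajectory fermion, a massless
fermion and two tachyons. They found that the leading amplitudes have one
functional form for all spin polarizations. They asked whether all hard fermion
SSA can be expressed through one amplitude, and whether they are related to those
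of the NS sector. Later work extended the ratios of boson states to more legs,
under the name of stringy scaling \cite{scaling}. To our knowledge the two
questions have remained open. The obstacle cited in \cite{PFSSA,LLY20} is the
construction of general massive fermion vertex operators.

We avoid this obstacle by using DDF operators. For the bosonic string the idea
is due to \cite{comments,HoLin}, where it was shown that in a suitable DDF basis
the energy order of a state is counted by its number of oscillators. Four
arbitrary bosonic string states were also treated in \cite{MW}. We extend the
counting to worldsheet fermions, spin fields and picture changing. The leading
state of a given level is then no longer unique, and this changes the answer.

Our main result is Eq.(\ref{main}), the hard amplitude of four arbitrary GSO
even states. From it we obtain the complete spin polarization dependence in
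Eq.(\ref{K}), a counterexample to polarization independence in
Eq.(\ref{counter}), and the R sector version of Eq.(\ref{R}) in
Eq.(\ref{Rratio}). The subleading states are treated in Eq.(\ref{sub}), and
$n$-point amplitudes in Eq.(\ref{npt}). All amplitudes are color ordered and at
tree level, and the mass levels are held fixed as the energy grows.

\section{Polarized string scattering amplitudes of arbitrary states}

We use the RNS formalism with a mostly plus metric and incoming momenta. We
write $J^{\mu}=i\partial X^{\mu}=\sum\alpha_{m}^{\mu}z^{-m-1}$ and
\begin{equation}
[\alpha_{m}^{\mu},\alpha_{m'}^{\nu}]=m\eta^{\mu\nu}\delta_{m+m'},\quad
\{\psi_{r}^{\mu},\psi_{r'}^{\nu}\}=\eta^{\mu\nu}\delta_{r+r'},\quad
G_{r}=\sum_{m}\alpha_{m}\cdot\psi_{r-m}.
\end{equation}
A \textit{ground state} is a massless spinor (R), a massless vector (NS, GSO
even) or a tachyon (NS, GSO odd). A state of level $N$ lies $N$ oscillator units
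above the ground state of its type. Thus $M^{2}=2N$, or $2N-1$ in the last case.
We keep the GSO odd states in order to compare with \cite{PFSSA}.

In the hard limit $k_{i}/E$ is analytic in $1/E$ and tends to a nonzero null
vector $\kappa_{i}$. For a particle moving in the direction $\hat{\mathbf n}$ we
define the null vector
\begin{equation}
\ell=\frac{\nu}{\nu\cdot k},\qquad\nu=(1,-\hat{\mathbf n}),
\end{equation}
so that $\ell\cdot k=1$ and $\ell=O(1/E)$. Let $e^{a}$ be eight orthonormal
vectors orthogonal to $k$ and $\ell$. For a massive leg, the momentum and
longitudinal polarizations are $e^{P}=k/M$ and $e^{L}=e^{P}+M\ell$, and
\begin{equation}
\ell\cdot e^{P}=\ell\cdot e^{L}=\frac1M. \label{lP}
\end{equation}
Each leg has its own $\ell$ and its own DDF operators \cite{DDF,noghost,GSW}
\begin{align}
A_{m}^{a}&=\oint\frac{dz}{2\pi i}\left[J^{a}+m(\ell\cdot\psi)\psi^{a}\right]
e^{im\ell\cdot X},\label{A}\\
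B_{r}^{a}&=\oint\frac{dz}{2\pi i}\left[\psi^{a}(\ell\cdot J)^{\frac12}
-\frac{(\ell\cdot\psi)J^{a}}{(\ell\cdot J)^{\frac12}}
+\frac{\psi^{a}(\ell\cdot\psi)(\ell\cdot\partial\psi)}
{2(\ell\cdot J)^{\frac32}}\right]e^{ir\ell\cdot X}. \label{B}
\end{align}
They (anti)commute with the super-Virasoro generators and obey the algebra of
eight transverse bosons and fermions. The no-ghost theorem \cite{noghost,GSW}
states that the monomials in $A_{-m}^{a}$ and $B_{-r}^{a}$ with $m,r>0$, acting
on a tachyon or a massless spinor, form a basis of the physical states modulo
zero norm states. The massless vector is $B_{-1/2}^{a}$ acting on the tachyon.
The vectors $k,\ell,e^{a}$ are Lorentz transforms of fixed rest frame vectors.
Holding the DDF coefficients of a state fixed is thus the same as holding its
helicity wavefunction fixed.

Consider $n$ physical states $\Phi_{i}$ of levels $N_{i}$, with $n_{R}$ of them
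in the R sector. We start in the pictures $-1$ and $-\frac12$. To reach the total
picture $-2$, we raise $n-2-n_{R}/2$ of the legs by one unit. This replaces
$\Phi_{i}$ by $G_{-1/2}\Phi_{i}$ or $G_{-1}\Phi_{i}$, up to terms with the
$\eta$ ghost that do not contribute \cite{FMS}. We fix $z_{1}=0$, $z_{n-1}=1$
and $z_{n}=\infty$, with local coordinate $-1/z$ on the last leg. The amplitude
is the analytic continuation of
\begin{equation}
\mathcal A=\int dz_{2}\cdots dz_{n-2}\;U f,\qquad
U=\prod_{i<j<n}|z_{ij}|^{k_{i}\cdot k_{j}}, \label{amp}
\end{equation}
where $f$ belongs to the ring $\mathcal R$ of polynomials in $z_{i}$ and
$1/z_{ij}$. If there are GSO odd legs, a product of half-integer powers of the
$z_{ij}$, which depends only on the types and pictures of the legs, is absorbed
in $U$.

We now count the energy order of $f$. After the contour integrals are done, a
DDF monomial is a finite sum, with numerical coefficients, of products of
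\[
e^{a}\cdot\alpha_{-m},\qquad\ell\cdot\alpha_{-m},\qquad
e^{a}\cdot\psi_{-r},\qquad\ell\cdot\psi_{-r}
\]
acting on the oscillator vacuum. The momentum does not occur, because
$e^{a}\cdot k=0$ and $\ell\cdot k=1$. We assign degree $1$ to each
$\alpha_{-m}$ and each $k$, degree $-1$ to each $\ell$, degree $\frac12$ to a
massless spinor $u\sim\sqrt E$, and degree $0$ to $e^{a}$ and $\psi$. Then
$\ell\cdot J$ and $\ell\cdot X$ have degree $0$, and $\ell\cdot\psi$ has degree
$-1$. The modes $\alpha_{m}$ with $m>0$ remove an oscillator and have degree
$-1$. It follows from Eq.(\ref{A}) and Eq.(\ref{B}) that $A_{-m}^{a}$ raises the
degree by at most one and that $B_{-r}^{a}$ does not raise it. Each $G_{-r}$
raises it by at most one. If the $n$ DDF monomials contain $L$ operators $A$ in
all, the total degree is at most
\begin{equation}
L+\left(n-2-\frac{n_{R}}2\right)+\frac{n_{R}}2=L+n-2. \label{deg}
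\end{equation}

The correlators of $\psi$, the spin fields and the ghosts are tensors independent
of $E$. By Wick's theorem, each $\alpha_{-m}^{\mu}$ on leg $i$ is contracted
either with another oscillator, giving a term of order one, or with the
exponentials. The second contraction gives, at leading order, $E$ times the
coefficient of $(z-z_{i})^{m-1}$ in
\begin{equation}
P^{\mu}(z)=\sum_{j<n}\frac{\kappa_{j}^{\mu}}{z-z_{j}}. \label{P}
\end{equation}
A term of degree $d$ therefore contributes $E^{d}$ times a function analytic in
$1/E$, and its leading coefficient is found by the substitution
$J\rightarrow EP$. In particular $\alpha_{-1}\rightarrow EK_{i}$, where
\begin{equation}
K_{i}=\sum_{j\neq i,n}\frac{\kappa_{j}}{z_{ij}}\quad(i<n),\qquad
K_{n}=\sum_{j<n}\kappa_{j}z_{j}.
\end{equation}

Every operator $A_{-m}^{a}$ uses at least one unit of level. So
$L\leq\mathcal N\equiv\sum_{i}N_{i}$, with equality only if each leg has the
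form
\begin{equation}
A_{-1}^{a_{1}}\cdots A_{-1}^{a_{N}}|\zeta\rangle, \label{lead}
\end{equation}
with $\zeta$ a ground state. The part of highest degree in Eq.(\ref{lead}) is
$\alpha_{-1}^{a_{1}}\cdots\alpha_{-1}^{a_{N}}|\zeta\rangle$. It contributes
$E^{N}K^{a_{1}}\cdots K^{a_{N}}$ times the contribution of $\zeta$. The operator
\begin{equation}
\pi_{K}=\frac1{N!}\Big(\sum_{a}K^{a}A_{1}^{a}\Big)^{N}
\end{equation}
maps Eq.(\ref{lead}) to $K^{a_{1}}\cdots K^{a_{N}}|\zeta\rangle$, and it
annihilates every other DDF monomial of level $N$. Let
$E^{n-2}\mathcal I(\zeta_{1},\dots,\zeta_{n};z)$ be the leading term of $f$ for
ground states. We have shown that, for all physical states,
\begin{equation}
f=E^{n-2+\mathcal N}\left[\mathcal I(\pi_{K_{1}}\Phi_{1},\dots,
\pi_{K_{n}}\Phi_{n};z)+O(1/E)\right]. \label{f}
\end{equation}
The bracket is a finite sum of elements of $\mathcal R$ whose coefficients are
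analytic in $1/E$.

\section{Hard scattering limit}

\subsection{Four-point amplitudes}

Let $s=-(k_{1}+k_{2})^{2}=4E^{2}$, $t=-(k_{2}+k_{3})^{2}$ and $0<\theta<\pi$.
In the CM frame
\begin{equation}
\kappa_{1}=(1,-1,0),\quad\kappa_{2}=(1,1,0),\quad
\kappa_{3}=(-1,-\cos\theta,-\sin\theta),\quad
\kappa_{4}=(-1,\cos\theta,\sin\theta).
\end{equation}
We take $e^{T}=(0,0,1)$ on legs 1 and 2, and $e^{T}=(0,-\sin\theta,\cos\theta)$
on legs 3 and 4. The seven vectors $e^{I}$ are orthogonal to the scattering
plane. With $z_{2}=x$, we have $K_{i}^{I}=0$ and
\begin{equation}
(K_{1}^{T},K_{2}^{T},K_{3}^{T},K_{4}^{T})
=\sin\theta\left(1,\frac1{1-x},\frac{-x}{1-x},-x\right). \label{KT}
\end{equation}
So $\pi_{K_{i}}=(K_{i}^{T})^{N_{i}}\pi$, where on each leg
\begin{equation}
\pi=\frac1{N!}(A_{1}^{T})^{N}. \label{pi}
\end{equation}

Let $U_{0}=x^{a}(1-x)^{b}$ be the factor $U$ for ground states at the same $s$
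and $t$, and let $Z_{0}=\int_{0}^{1}U_{0}\,dx$. Here $a+s/2$ and $b+t/2$ are
constants, and $U=U_{0}\,x^{N_{1}+N_{2}}(1-x)^{N_{2}+N_{3}}$. For integers $j$
and $l$,
\begin{equation}
\frac1{Z_{0}}\int_{0}^{1}dx\,U_{0}\,x^{j}(1-x)^{l}
=\frac{(a+1)_{j}(b+1)_{l}}{(a+b+2)_{j+l}}
=x_{0}^{j}(1-x_{0})^{l}+O(E^{-2}),\qquad x_{0}=\frac1{\cos^{2}\frac\theta2}.
\label{beta}
\end{equation}
The first equality is exact, so Eq.(\ref{beta}) holds in the physical region
without any deformation of the contour.

By Eq.(\ref{KT}), one unit of level on leg $1,2,3,4$ now contributes
$Ex_{0}\sin\theta$ times $1,1,-1,-1$ respectively. Since
$Ex_{0}\sin\theta=\sqrt s\tan\frac\theta2$, we get
\begin{equation}
\mathcal A=(-1)^{N_{3}+N_{4}}\left(\sqrt s\tan\frac\theta2\right)^{\mathcal N}
E^{2}Z_{0}\left[\mathcal I(\pi\Phi_{1},\dots,\pi\Phi_{4};x_{0})+O(1/E)\right].
\label{gen}
\end{equation}

For $\mathcal N=0$ this is the ground state amplitude. For four massless states
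that amplitude is known exactly \cite{GSW,MSS}:
\begin{equation}
\mathcal A=F(s,t)\,\mathcal K(\zeta_{1},\dots,\zeta_{4}),\qquad
F(s,t)=\frac{\Gamma(-\frac s2)\Gamma(-\frac t2)}{\Gamma(1-\frac s2-\frac t2)},
\end{equation}
where $\mathcal K$ is a constant times $st$ times the $10D$ super Yang-Mills
tree amplitude. The factor $\mathcal K$ is homogeneous of order $E^{4}$, and
$Z_{0}/F=st/(4-2s-2t)$. Comparing with Eq.(\ref{gen}), we conclude that for
\textit{any} four GSO even physical states
\begin{equation}
\boxed{\;\frac{\mathcal A(\Phi_{1},\dots,\Phi_{4})}{F(s,t)}
=(-1)^{N_{3}+N_{4}}\left(\sqrt s\tan\frac\theta2\right)^{\mathcal N}
\left[\mathcal K(\pi\Phi_{1},\dots,\pi\Phi_{4})+O(E^{3})\right].\;}
\label{main}
\end{equation}
The map $\pi$ has rank eight in each sector. At every level the leading states
are thus the sixteen states $(A_{-1}^{T})^{N}|\zeta\rangle$, and they scatter
like the massless multiplet.

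\subsection{Spin polarizations}

We first return to the process of \cite{PFSSA}. Put arbitrary R states on legs 1
and 2 and arbitrary GSO odd states on legs 3 and 4, and raise the picture of
leg 4. Then $\mathcal I$ comes from the correlator of two spin fields with
$\kappa_{4}\cdot\psi$. Up to a factor independent of the spinors, it is
$u_{1}\Gamma^{\mu}Cu_{2}\,\kappa_{4\mu}$, where $u_{i}=\pi\Phi_{i}/\sqrt E$ in
the limit. The two Dirac equations remove the components of $\kappa_{4}$ along
$\kappa_{1}$ and $\kappa_{2}$, which leaves
\begin{equation}
\mathcal I\propto(u_{1}\Gamma^{T}Cu_{2})\sin\theta.
\end{equation}
The bilinear does not depend on $\theta$. The polarization independence found in
\cite{PFSSA} therefore holds for all states in this process.

We next take four GSO even states. The momenta lie in a $4D$ subspace, so
$\mathcal K$ is given by the four-point amplitude of $4D$ maximal super
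Yang-Mills theory. Label the sixteen massless states by subsets
$S\subset\{1,2,3,4\}$. The helicity is $1-|S|/2$, and the fermions have odd
$|S|$. The Yang-Mills amplitude is the coefficient of
$\prod_{i}\prod_{c\in S_{i}}\eta_{i}^{c}$ in \cite{Nair}
\begin{equation}
\frac{\prod_{c=1}^{4}\sum_{i<j}\langle ij\rangle\,\eta_{i}^{c}\eta_{j}^{c}}
{\langle12\rangle\langle23\rangle\langle34\rangle\langle41\rangle}.
\end{equation}
For planar momenta the spinor brackets can be chosen with constant phases. Their
moduli are $\sqrt s$ for the pairs $12$ and $34$, $\sqrt s\sin\frac\theta2$ for
$23$ and $14$, and $\sqrt s\cos\frac\theta2$ for $13$ and $24$. The denominator
is thus a constant phase times $st$.

A component is nonzero exactly when each index $c$ belongs to two of the four
sets $S_{i}$. This selects $6^{4}=1296$ of the $16^{4}$ components. Let $n_{t}$
be the number of indices shared by the pairs $23$ or $14$, and $n_{u}$ the number
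shared by $13$ or $24$. Up to a common normalization and a constant phase,
\begin{equation}
\mathcal K=s^{2}\sin^{n_{t}}\frac\theta2\,\cos^{n_{u}}\frac\theta2,\qquad
n_{t}+n_{u}\leq4. \label{K}
\end{equation}

Counting the indices on legs 2 and 3, and on legs 1 and 3, gives
$n_{t}\equiv|S_{2}|+|S_{3}|$ and $n_{u}\equiv|S_{1}|+|S_{3}|$ modulo two.
Every pair $(n_{t},n_{u})$ allowed by these parities occurs. Indeed, moving one
index to the complementary pair of legs preserves $n_{t}$ and $n_{u}$ and
reverses the statistics of all four legs. The leading amplitudes therefore span
the following functions, times the common factor in Eq.(\ref{main}):
\begin{equation}
\begin{array}{c|c|c}
\text{statistics of legs }1234&\text{basis of functions}&\text{number}\\\hline
BBBB,\ FFFF&1,\ \cos\theta,\ \cos^{2}\theta&3\\
FFBB,\ BBFF&\sin\theta,\ \sin\theta\cos\theta&2\\
BFFB,\ FBBF&\cos\frac\theta2,\ \cos\frac\theta2\cos\theta&2\\
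FBFB,\ BFBF&\sin\frac\theta2,\ \sin\frac\theta2\cos\theta&2
\end{array}
\label{table}
\end{equation}

Polarization independence already fails if we only replace the two tachyons of
\cite{PFSSA} by massless bosons. Take the states $S_{3}=\{1,3\}$ and
$S_{4}=\{2,4\}$, which are gluons polarized orthogonally to the scattering
plane, and a massless fermion $S_{1}$. On leg 2 take
$(\epsilon\cdot A_{-1})^{N}|S_{2}\rangle$ with $|S_{2}|=3$, where $\epsilon$ is
the $4D$ polarization vector of helicity $-1$. This state has the extreme
helicity $-(N+\frac12)$, so it lies on the leading Regge trajectory. The map
$\pi$ sends it to $(\epsilon\cdot e^{T})^{N}|S_{2}\rangle\neq0$. The choice
$(S_{1},S_{2})=(\{2\},\{1,3,4\})$ has $(n_{t},n_{u})=(3,1)$, while
$(\{1\},\{2,3,4\})$ has $(n_{t},n_{u})=(1,3)$. Both amplitudes are of leading
order, and at every level $N$
\begin{equation}
\left|\frac{\mathcal A(\{2\},\{1,3,4\})}{\mathcal A(\{1\},\{2,3,4\})}\right|
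\rightarrow\tan^{2}\frac\theta2. \label{counter}
\end{equation}

If $\pi$ maps three of the legs to basis states, the set $S$ of the fourth leg is
determined, and varying that leg gives only one function. This last property is
lost for superpositions. With $|\{1\}\rangle+|\{2\}\rangle$ on leg 1, varying
leg 2 alone gives both amplitudes in Eq.(\ref{counter}).

In sum, one amplitude determines all the leading hard SSA of both sectors through
Eq.(\ref{main}) and Eq.(\ref{K}), but the coefficients depend on the angle. With
constant coefficients, exactly three amplitudes are needed for four fermions or
four bosons, and exactly two for a mixed process. Moreover, each nonzero
four-fermion component equals, up to a constant phase, a four-boson component
with the same levels. This answers the two questions of \cite{PFSSA}.

\subsection{Ratios among covariant oscillator states}

Since $A_{1}^{T}$ commutes with the super-Virasoro generators, $\pi$ maps zero
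norm states to zero norm states. So Eq.(\ref{main}) applies to any physical
state written in covariant oscillators. To use it we calculate $\pi$, which is
the coefficient of $\lambda^{N}$ in $e^{\lambda A_{1}^{T}}$.

Put $\beta_{m}=\ell\cdot\alpha_{m}$ and $\rho_{r}=\ell\cdot\psi_{r}$. They
(anti)commute with each other and with all transverse oscillators. Their
creation modes can be moved to the left, where they do not contribute to the
spinor or to the transverse vector $\pi\Phi$. We drop them. Apart from the shift
of momentum, Eq.(\ref{A}) becomes
\begin{equation}
A_{1}^{T}=\sum_{m\geq0}h_{m}\Big(\alpha_{1-m}^{T}
+\sum_{r\geq0}\rho_{r}\psi_{1-m-r}^{T}\Big),\qquad
\sum_{m\geq0}h_{m}z^{-m}=\exp\Big(-\sum_{m>0}\frac{\beta_{m}}{mz^{m}}\Big).
\end{equation}
Here $h_{0}=1$, $h_{1}=-\beta_{1}$, $h_{2}=\frac12(\beta_{1}^{2}-\beta_{2})$ and
$\alpha_{0}^{T}=0$. Write $A_{1}^{T}=D_{-}+D_{+}$, where $D_{-}$ contains the
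terms with a transverse creation operator. The commutator $[D_{+},D_{-}]$
contains only $\beta$ and $\rho$, so
\begin{equation}
e^{\lambda A_{1}^{T}}=e^{\lambda D_{-}}e^{\lambda D_{+}}
e^{\frac12\lambda^{2}[D_{+},D_{-}]}.
\end{equation}

In the R sector the spinor $\pi\Phi$ has momentum $p=k+N\ell$ and is annihilated
by $p\cdot\psi_{0}$. Since $\{p\cdot\psi_{0},\rho_{0}\}=1$ and $\rho_{0}^{2}=0$,
it is unchanged by the projector
\begin{equation}
\Pi=(p\cdot\psi_{0})\rho_{0}=(k\cdot\psi_{0})(\ell\cdot\psi_{0}).
\end{equation}
Multiplying by $\Pi$ removes every term that contains $\rho_{0}$. We are left
with $D_{+}=\alpha_{1}^{T}+\rho_{1}\psi_{0}^{T}$ and $[D_{+},D_{-}]=h_{2}$. The
operator $D_{-}$ cannot contribute to a state of level zero. Hence
\begin{equation}
\pi\Phi=\Pi\,[\lambda^{N}]\,
e^{\lambda\alpha_{1}^{T}+\frac14\lambda^{2}(\beta_{1}^{2}-\beta_{2})}
(1+\lambda\rho_{1}\psi_{0}^{T})\Phi,
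\end{equation}
where $[\lambda^{N}]$ takes the coefficient of $\lambda^{N}$. By Eq.(\ref{lP}),
the exponential acting on $O_{m,q}$ gives
\[
\frac{(2m)!}{m!\,(4M^{2})^{m}}\left(-\frac1{2M}\right)^{q}=R_{m,q}.
\]
For any spinor $v$ we obtain
\begin{equation}
\boxed{\;O_{m,q}|v\rangle\mapsto R_{m,q}\,\Pi v,\qquad
O_{m,q}\,\psi_{-1}^{L}|v\rangle\mapsto-\frac{R_{m,q}}M\,\Pi\psi_{0}^{T}v.\;}
\label{Rratio}
\end{equation}
Any index $L$ may be replaced by $P$ without changing the result, and all other
monomials are mapped to zero.

The hard amplitude of a physical fermion state is found by applying
Eq.(\ref{Rratio}) to its monomials and inserting the sum in Eq.(\ref{main}). As
a check, the spurious state
$G_{-1}|v\rangle=(\alpha_{-1}\cdot\psi_{0}+M\psi_{-1}^{P})|v\rangle$ is mapped to
$\Pi\psi_{0}^{T}v-\Pi\psi_{0}^{T}v=0$.

In the NS sector, $D_{+}=\alpha_{1}^{T}+\rho_{1/2}\psi_{1/2}^{T}$ and
$[D_{+},D_{-}]=h_{2}+\rho_{3/2}\rho_{1/2}$. The only term of $D_{-}$ that can
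contribute to the final vector is
$(\rho_{3/2}-\beta_{1}\rho_{1/2})\psi_{-1/2}^{T}$. For GSO even states,
\begin{align}
(\pi\Phi)^{a}=[\lambda^{N}]\,\langle0|&\left[\psi_{1/2}^{a}
-\lambda\delta^{aT}(\rho_{3/2}-\beta_{1}\rho_{1/2})\right]
(1+\lambda\rho_{1/2}\psi_{1/2}^{T})\nonumber\\
&\times\left(1+\tfrac12\lambda^{2}\rho_{3/2}\rho_{1/2}\right)
e^{\lambda\alpha_{1}^{T}+\frac12\lambda^{2}h_{2}}|\Phi\rangle.
\end{align}
The surviving monomials are $O_{m,q}$ times the following, with images given in
units of $R_{m,q}$:
\begin{equation}
\begin{aligned}
\psi_{-1/2}^{a}&\mapsto e^{a},&
\psi_{-1/2}^{T}\psi_{-1/2}^{L}\psi_{-3/2}^{L}&\mapsto-\frac{e^{T}}{2M^{2}},\\
\psi_{-3/2}^{L}&\mapsto-\frac{e^{T}}M,&
\psi_{-1/2}^{L}\psi_{-1/2}^{T}\psi_{-1/2}^{I}&\mapsto-\frac{e^{I}}M,\\
\alpha_{-1}^{L}\psi_{-1/2}^{L}&\mapsto\frac{(2m+1)e^{T}}{M^{2}},\qquad&
\psi_{-1/2}^{I}\psi_{-1/2}^{L}\psi_{-3/2}^{L}&\mapsto\frac{e^{I}}{2M^{2}}.
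\end{aligned}
\end{equation}
The four families with image $e^{T}$ agree with \cite{susy}, except for the sign
of the one with three fermions. Our sign is the one required by the decoupling of
$G_{-3/2}\psi_{-1/2}^{T}\psi_{-1/2}^{L}|0\rangle$. The families with image
$e^{I}$ reproduce the ratios of \cite{LLY20} at $M^{2}=2$ and extend them to all
levels.

\subsection{Subleading states}

If $\pi\Phi_{i}=0$ on some leg, Eq.(\ref{main}) gives only a bound. We now treat
four arbitrary GSO even DDF monomials, each at its own energy order.

The momenta have no components along $e^{I}$, so the oscillators $\alpha^{I}$ can
be given degree zero. Then Eq.(\ref{deg}) holds with $L$ replaced by the number
$L_{T}$ of operators $A^{T}$. By Eq.(\ref{beta}) we need the leading coefficient
of $f$ only at $x=x_{0}$. There the simple poles of $P(z)^{2}$ cancel, and
$P(z)^{2}=0$ identically.

Let $\hat\ell_{i}=\lim E\ell_{i}$. Define a local coordinate $w_{i}$ on leg $i$
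by $d\ln w_{i}=\hat\ell_{i}\cdot P\,dz$, with $w_{i}\simeq z-z_{i}$ for $i<4$ and
$w_{4}\simeq-1/z$. The parts of highest degree in Eq.(\ref{A}) and Eq.(\ref{B})
are
\begin{gather}
A_{-m}^{T}\rightarrow g_{m}^{(i)}\equiv E\oint\frac{dz}{2\pi i}
(e^{T}\cdot P)\,w_{i}^{-m},\qquad
A_{-m}^{I}\rightarrow\oint\frac{dz}{2\pi i}J^{I}w_{i}^{-m},\label{top}\\
B_{-r}^{a}\rightarrow\oint\frac{dz}{2\pi i}(n_{i}^{a}\cdot\psi)
(w_{i}')^{\frac12}w_{i}^{-r-\frac12},\qquad
n_{i}^{a}=e^{a}-\hat\ell_{i}\,\frac{e^{a}\cdot P}{\hat\ell_{i}\cdot P}.
\end{gather}
The picture changing operators become $E$ times modes of $\mathcal G=P\cdot\psi$.
The leading coefficient is therefore a product of the numbers $g_{m}^{(i)}$, a
correlator of seven free bosons, and a correlator of the $\psi^{\mu}$. We show
that the last factor is a correlator of eight free fermions. The argument
resembles the decoupling of $P\cdot\psi$ in the ambitwistor string \cite{MS}.

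Since $n_{i}^{a}\cdot P=0$ and $P^{2}=0$, the modes $\mathcal G_{r}$ anticommute
with the $B$'s and with each other. Those with $r\geq0$ annihilate the NS vacuum
and the massless spinors, for $r=0$ by the Dirac equation. A leg whose picture
was raised by $\mathcal G_{-1/2}$ or $\mathcal G_{-1}$ is annihilated by that
mode as well. A correlator with one extra insertion of $\mathcal G(z)$ thus has,
at each leg, an order of vanishing at least equal to the picture of that leg. It
has no other singularities. The pictures add up to $-2$, while the orders of a
nonzero $\frac32$-differential on the sphere add up to $-3$. So this correlator
is zero.

Now $Q(z)=z(z-x_{0})(z-1)P(z)$ is a null vector, quadratic in $z$.
Differentiating $Q^{2}=0$ shows that $Q'\cdot P=0$ and that $Q'^{2}$ is constant.
At $z=0$ one finds $Q'^{2}=x_{0}^{2}\sin^{2}\theta$. Define
\begin{equation}
\chi^{T}=\frac{Q'\cdot\psi}{x_{0}\sin\theta},\qquad\chi^{I}=\psi^{I}.
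\end{equation}
On the scattering plane, the vectors orthogonal to $P$ are spanned by $P$ and
$n_{i}^{T}$. Near leg $i$ we therefore have
$\chi^{T}=\varepsilon_{i}\,n_{i}^{T}\cdot\psi$, up to a multiple of $\mathcal G$
that drops out. Evaluating at the punctures with Eq.(\ref{KT}) gives the signs
$\varepsilon_{i}=(+,-,-,+)$. Each $\chi^{a}$ is thus a globally defined
$\frac12$-differential inside the correlator. Its modes in the coordinate $w_{i}$
are the $B_{r}^{a}$ of leg $i$, with the sign $\varepsilon_{i}$ for $a=T$.

It follows that the correlator obeys the Ward identities
$\sum_{i}\oint_{z_{i}}\varphi\,\chi^{a}=0$ of eight free fermions. Here $\varphi$
is any $\frac12$-differential with poles only at the punctures and square root
branching at the R legs.

These identities fix the correlator up to a factor. The $\varphi$ that are
regular at the NS legs and no worse than $(z-z_{j})^{-1/2}$ at the R legs are
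sections of a line bundle of degree $n_{R}/2-1\geq-1$. Hence any additional
principal part can be prescribed. Each creation mode can then be traded for terms
of lower total level, until only NS vacua and R ground states of either chirality
remain. The $n_{R}/2$ holomorphic sections give $4n_{R}$ independent
anticommuting constraints on the $8n_{R}$ zero modes. These have a unique
solution, up to a factor, on the $16^{n_{R}}$-dimensional Clifford module. The
factor is fixed by the massless amplitude. We obtain
\begin{equation}
\frac{\mathcal A}{F}=x_{0}^{N_{1}+N_{2}}(1-x_{0})^{N_{2}+N_{3}}
\Big[\prod_{A^{T}}g_{m}^{(i)}\;\Big\langle\prod A^{I}\Big\rangle
\Big\langle\prod B^{a}\Big\rangle+O(E^{L_{T}+3})\Big]. \label{sub}
\end{equation}
The two brackets are the correlators of seven free bosons and of eight free
fermions, with the states inserted at $0,x_{0},1,\infty$ in the coordinates
$w_{i}$. They are normalized to $1$ and to $\mathcal K$ for massless states, so
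the displayed term is of order $E^{L_{T}+4}$.

As an example, on leg 2 put $z-1=(x_{0}-1)(1+y)$. Then
$w_{2}=(x_{0}-1)\,y\,(1+y)^{-1/x_{0}}$ and
$e^{T}\cdot P\,dz=-\sin\theta\,dy/(1+y)$. The residue in Eq.(\ref{top}) is a
binomial coefficient, as in the amplitudes of highly excited bosonic strings
\cite{HES}, and
\begin{equation}
\left[x_{0}(1-x_{0})\right]^{m}g_{m}^{(2)}=\sqrt s\tan\frac\theta2\,
\prod_{j=1}^{m-1}\left(x_{0}-\frac mj\right).
\end{equation}
This is the factor contributed by each $A_{-m}^{T}$ on leg 2, in either sector.
For $m=2$ it has the angular dependence found for the bosonic string in
\cite{HoLin}.

\subsection{Higher-point amplitudes}

Let $W=\sum_{i<j<n}\kappa_{i}\cdot\kappa_{j}\ln z_{ij}$. We make two genericity
assumptions. First, $(\sum_{i\in S}\kappa_{i})^{2}\neq0$ for every set $S$ of
legs with $2\leq|S|\leq n-2$. Second, the scattering equations $dW=0$ have
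exactly $(n-3)!$ distinct solutions $z^{\sigma}$ \cite{CHY}. Choose
$e_{\sigma}\in\mathcal R$ with $e_{\sigma}(z^{\tau})=\delta_{\sigma\tau}$, and
put
\begin{equation}
Z_{\sigma}=\int dz_{2}\cdots dz_{n-2}\;Ue_{\sigma}.
\end{equation}
These scalar integrals depend on the masses and types of the legs, but not on the
particular states.

We replace Eq.(\ref{beta}) by the degeneration of twisted cohomology to the
scattering equations. This mechanism is known \cite{Mizera,MHT}, and we prove the
form that we need. Let $\delta=1/E$ and $\nabla=\delta^{2}(d+d\ln U\wedge)$,
acting on forms with coefficients in $\mathcal R$. Then $\nabla^{2}=0$, the
operator $\nabla$ is analytic in $\delta$, and it reduces to $dW\wedge$ at
$\delta=0$. The analytically continued integral of $U\nabla\xi$ vanishes.

We use the following standard fact \cite{ESV,Mizera}. If the exponent of $U$
along every boundary divisor of the moduli space is not an integer, the top forms
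modulo $\nabla\xi$ form a space of dimension $(n-3)!$. By the first assumption
these exponents are nonconstant functions of $\delta$. So the fact applies over
the field of convergent Laurent series in $\delta$.

Let $\hat f=E^{2-n-\mathcal N}f$ be the bracket in Eq.(\ref{f}). The $(n-3)!+1$
classes of $\hat f$ and the $e_{\sigma}$ are linearly dependent:
\begin{equation}
\Big(c\hat f+\sum_{\sigma}c_{\sigma}e_{\sigma}\Big)d^{n-3}z
=\delta^{-m}\nabla\xi. \label{dep}
\end{equation}
We may take $c$, $c_{\sigma}$ and $\xi$ analytic at $\delta=0$, with $c$ and the
$c_{\sigma}$ not all zero there, and with $m\geq0$ minimal.

Suppose that $m>0$. Then $dW\wedge\xi(0)=0$. The zeros of $dW$ are isolated, so
its Koszul complex is exact below the top degree, and $\xi(0)=dW\wedge\omega$ for
some $\omega$. The form $\xi-\nabla\omega$ is then divisible by $\delta$ and has
the same image under $\nabla$. This contradicts the minimality of $m$.

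So $m=0$. Setting $\delta=0$ and $z=z^{\sigma}$ in Eq.(\ref{dep}) gives
$c(0)\hat f(0,z^{\sigma})+c_{\sigma}(0)=0$. Hence $c(0)\neq0$ and
$-c_{\sigma}/c=\hat f(0,z^{\sigma})+O(\delta)$. We conclude that
\begin{equation}
\mathcal A=E^{n-2+\mathcal N}\sum_{\sigma=1}^{(n-3)!}Z_{\sigma}
\left[\mathcal I(\pi_{K_{1}}\Phi_{1},\dots,\pi_{K_{n}}\Phi_{n};z)
\Big|_{z=z^{\sigma}}+O(1/E)\right], \label{npt}
\end{equation}
where each bracket is a convergent series in $1/E$.

Whenever the transverse part of $K_{i}(z^{\sigma})$ is not null, we can choose
$e^{T}$ along it, and $\pi_{K_{i}}$ is a multiple of $\pi$. The ratios in
Eq.(\ref{Rratio}) then hold in that bracket, with the same numbers for all $n$
and all angles. This extends stringy scaling \cite{scaling} to any number of
fermion legs, with all legs excited.

\section{Discussion}

In \cite{PFSSA} the polarization independence of hard PFSSA was contrasted with
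the helicity dependence of amplitudes in field theory. Eq.(\ref{main}) separates
the two behaviors. The dependence on the string oscillators is universal, and it
reduces to the constant ratios of Section III\,C. The dependence on the sixteen
remaining polarizations is exactly that of super Yang-Mills theory. With two
tachyons only one spinor bilinear is available, which is why a single function
appeared in that process. With the physical massless bosons one meets the factors
$\sin\frac\theta2$ and $\cos\frac\theta2$ familiar from QED.

Several points remain open. The coefficient in Eq.(\ref{sub}) vanishes for some
states, for example those with an odd total number of operators $A^{I}$, and for
them we have only an upper bound. For $n>4$, Eq.(\ref{npt}) does not say which
$Z_{\sigma}$ dominate in a given kinematic region. That is a question about scalar
integrals, whose asymptotics are studied in \cite{KS}. Finally, the Gross
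conjecture also concerns loop amplitudes, which we have not treated. In view of
the recent re-examination of the one-loop saddle points \cite{BEM}, it would be
interesting to learn whether Eq.(\ref{main}) survives at higher genus.

\end{document}
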